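\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\h}{\mathsf{h}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\B}{\mathcal{B}(\h)}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\tT}{\widetilde{\mathcal{T}}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ee}[2]{|e_{#1}\rangle\langle e_{#2}|}
\newcommand{\dimo}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill (q.e.d.)\par\medskip}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{\bf DETAILED BALANCE GENERATORS OF QUANTUM MARKOV SEMIGROUPS:\\ AN ELEMENTARY PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
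Let $\T$ be a uniformly continuous quantum Markov semigroup on $\B$, with $\h$
separable, and let $\rho$ be a faithful normal invariant state. Fagnola and
Umanit\`a determined, in terms of the operators $H,L_k$ of a Lindblad
representation, when the dual of $\T$ for the scalar product $\tr(\rho a^*b)$ is
a quantum Markov semigroup, what its generator is, and when detailed balance
holds. We derive these results from Lindblad's theorem alone. The $(m,n)$ entries
of all the $L_k$, in an eigenbasis of $\rho$, form a vector of $\ell^2$. When the
dual is Markov, vectors with different eigenvalue ratios $\rho_m/\rho_n$ are
orthogonal, and the required representation comes from choosing an orthonormal
basis. The argument is the same in finite and infinite dimension and uses no
modular theory.
\end{abstract}

\noindent
{\small Keywords: quantum detailed balance, dual semigroup, Lindblad representation, Gram matrix}

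\section{Introduction}

Detailed balance expresses the reversibility of an open system in equilibrium.
Its quantum version goes back to Alicki \cite{alicki} and to Kossakowski,
Frigerio, Gorini and Verri \cite{kfgv}. It concerns a uniformly continuous Quantum
Markov Semigroup (QMS) $\T$ on the algebra $\B$ of bounded operators on a
separable Hilbert space, together with a faithful normal invariant state $\rho$.
The generator of $\T$ has the Gorini Kossakowski Sudarshan Lindblad (GKSL) form
\begin{equation}\label{eq-GKSL}
\Ll(x)=i[H,x]-\frac12\sum_k\left(L_k^*L_kx-2L_k^*xL_k+xL_k^*L_k\right).
\end{equation}
One asks that the dual generator $\tL$, defined by
$\tr(\rho\tL(a)b)=\tr(\rho a\Ll(b))$, satisfy $\Ll-\tL=2i[K,\cdot]$ for a
self-adjoint $K$.

Fagnola and Umanit\`a \cite{FU} translated this condition into properties of $H$
and the $L_k$. They showed that $\tL$ generates a QMS exactly when $\Ll$ has a
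\emph{privileged} representation, that is, a suitably normalised one with
$H\rho=\rho H$ and $\rho L_k=\lambda_kL_k\rho$. The operators
$-H,\lambda_k^{-1/2}L_k^*$ then give a privileged representation of $\tL$.
Detailed balance holds exactly when, in addition, $H-K$ is a scalar and a unitary
matrix carries $(L_k)$ to $(\lambda_k^{-1/2}L_k^*)$. These are Theorems 24, 26
and 30 of Ref.~\cite{FU}, in the numbering of the arXiv version.

The difficulty lies in the existence of a privileged representation. In
Ref.~\cite{FU} the problem is first related to commutation with the modular
automorphism, by Tomita--Takesaki theory and analytic continuation (Th.~8). The
Hamiltonian is treated next (Props.~14--16). For finite-dimensional $\h$, the
$L_k$ are found by constructing two intertwiners on a minimal Stinespring space
and proving that one of them is self-adjoint, so that it can be diagonalised
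(Lemmas 17 and 18). The general case is approached by truncation and a passage to
the limit (Prop.~19). Parthasarathy's uniqueness theorem
(Ref.~\cite{part}, Th.~30.16) is used throughout.

We know of no other proof in this generality. Carlen and Maas \cite{CM} and Amorim
and Carlen \cite{AC} treat self-adjoint generators on matrix algebras. Following
Ref.~\cite{GKS}, they expand $\Ll$ in a Hilbert--Schmidt orthonormal basis
containing the identity, which exists only in finite dimension, and diagonalise the
matrix of coefficients. Wirth \cite{wirth} obtains a Christensen--Evans form for
self-adjoint generators on general von Neumann algebras by means of von Neumann
bimodules.

Here we prove the three theorems in full (Theorems \ref{th-dual},
\ref{th-equiv} and \ref{th-DB}), taking only the representation (\ref{eq-GKSL})
for granted. Write $\rho e_m=\rho_me_m$ and, in place of the operators $L_k$,
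consider the vectors
\[
v_{mn}=\big(\langle e_m,L_ke_n\rangle\big)_k\in\ell^2 .
\]
Testing the duality on matrix units shows that, if $\tL$ is a $^*$-map, vectors
with different ratios $\rho_m/\rho_n$ are orthogonal. Any orthonormal basis
adapted to this splitting gives a privileged representation. This step replaces
the modular theory, the intertwiners, the diagonalisation and the limit. The same
vectors give the uniqueness theorem in a few lines.

Several ingredients are borrowed. The array $\Ll_{\alpha\beta}$ used below is the
matrix of Choi \cite{choi} and of Ref.~\cite{GKS}, indexed by pairs as in
Ref.~\cite{AC}. Proposition \ref{prop-rule} is the entrywise form of the known fact
that a $^*$-map whose dual is a $^*$-map commutes with the modular group (Alicki
\cite{alicki}, Ref.~\cite{kfgv}, Majewski and Streater \cite{MS}), and the
resulting block structure is also exploited in Refs.~\cite{CM,AC}. Formula
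(\ref{eq-mean}) is Prop.~14 of Ref.~\cite{FU} in coordinates; see also vom Ende
\cite{vE}. That a symmetry of $\Ll$ acts on the space indexing the $L_k$ is
familiar from Holevo \cite{holevo}. Once a privileged representation is available,
our computation of $\tL$ and its comparison with $\Ll$ follow Ref.~\cite{FU}.

Section \ref{sect-special} introduces the vectors $v_{mn}$, and Section
\ref{sect-dual} writes the duality in coordinates. The main theorems are proved in
Sections \ref{sect-priv} and \ref{sect-DB}. Section \ref{sect-s} is a complement:
it recovers by the same method the characterisations of Ref.~\cite{FU} for the
scalar products $\tr(\rho^{1-s}a^*\rho^sb)$.

\section{Special GKSL representations}\label{sect-special}

In this section we describe GKSL representations by families of vectors. Scalar
products are antilinear in the first variable. By a QMS we mean a uniformly
continuous semigroup of normal, unital, completely positive maps on $\B$, where
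$\h$ is a complex separable Hilbert space. The one result that we quote is due to
Lindblad \cite{lind}.

\begin{theorem}\label{th-lind}
A map $\Ll$ on $\B$ generates a QMS if and only if it has the form (\ref{eq-GKSL}),
with $H=H^*\in\B$ and an at most countable, possibly empty, family $L_k\in\B$ such
that $S=\sum_kL_k^*L_k$ converges strongly.
\end{theorem}

With $G=-iH-S/2$, the map $\Ll$ and its predual on trace class operators are
\[
\Ll(x)=G^*x+\sum_kL_k^*xL_k+xG,\qquad
\Ll_*(\eta)=G\eta+\sum_kL_k\eta L_k^*+\eta G^*.
\]
We fix a faithful normal state $\rho=\sum_m\rho_m\ee{m}{m}$, where $(e_m)$ is an
orthonormal basis and every $\rho_m>0$. Eigenvalues may be repeated. The following
terminology is that of Ref.~\cite{FU}.

\begin{definition}
A GKSL representation is \emph{special} if $\tr(\rho L_k)=0$ for all $k$, and the
only square summable solution of $c_0\unit+\sum_{k\ge1}c_kL_k=0$ is zero. It is
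\emph{privileged} if it is special, $H\rho=\rho H$, and
$\rho L_k=\lambda_kL_k\rho$ for some constants $\lambda_k>0$. On taking adjoints,
the last condition becomes $\rho L_k^*=\lambda_k^{-1}L_k^*\rho$.
\end{definition}

For a pair of indices $\alpha=(m,n)$ and $x\in\B$ we put
\[
\alpha'=(n,m),\qquad x_\alpha=\langle e_m,xe_n\rangle,\qquad
\delta_\alpha=\delta_{mn},\qquad r_\alpha=\rho_m/\rho_n .
\]
Comparing entries, we see that
\begin{equation}\label{eq-eigen}
\rho x=\lambda x\rho\quad\Longleftrightarrow\quad
x_\alpha=0\ \hbox{ whenever }\ r_\alpha\ne\lambda .
\end{equation}
Given a GKSL representation, let $\kk$ be the $\ell^2$ space over the set of
indices $k$. The \emph{vectors of the representation} are
\[
v_\alpha=\big((L_k)_\alpha\big)_k\in\kk .
\]
They satisfy $\|v_\alpha\|^2\le\sum_k\|L_ke_n\|^2\le\|S\|$.

\begin{lemma}\label{lem-special}
Let $H,L_k$ be a GKSL representation of $\Ll$.
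\begin{enumerate}
\item It is special if and only if $\sum_m\rho_mv_{mm}=0$ and the $v_\alpha$ are
total in $\kk$.
\item If $(f_j)$ is an orthonormal basis of the closed span of the $v_\alpha$,
then $\Ll$ has a GKSL representation $H,\hat L_j$ with
$(\hat L_j)_\alpha=\langle f_j,v_\alpha\rangle$. This is special if
$\sum_m\rho_mv_{mm}=0$.
\item $\Ll$ has a special representation.
\end{enumerate}
\end{lemma}

\dimo (1) The vector $z=\sum_m\rho_mv_{mm}$ has coordinates $z_k=\tr(\rho L_k)$.
Suppose that $z=0$. Applying $\tr(\rho\,\cdot)$ to a relation
$c_0\unit+\sum_kc_kL_k=0$ gives $c_0=0$. The entries of $\sum_kc_kL_k$ are
$\langle\bar c,v_\alpha\rangle$, so the independence condition says that no
non-zero vector of $\kk$ is orthogonal to all the $v_\alpha$.

(2) The bounded operator $L:\h\to\h\otimes\kk$, $Lu=(L_ku)_k$, satisfies
$Le_n=\sum_me_m\otimes v_{mn}$. We can therefore expand
$Lu=\sum_j\hat L_ju\otimes f_j$, and the $\hat L_j$ have the stated entries. Both
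$\sum_kL_k^*xL_k$ and $\sum_j\hat L_j^*x\hat L_j$ converge strongly to
$L^*(x\otimes\unit)L$, so the generator is unchanged. The last claim follows
from (1).

(3) Since $z\in\kk$, the series $A=\sum_k\bar z_kL_k$ converges in norm. Replacing
$L_k$ by $L_k-z_k\unit$ and $H$ by $H+i(A-A^*)/2$ leaves (\ref{eq-GKSL}) unchanged
and makes $z=0$. Now apply (2).
\qed

For a linear map $\Phi$ on $\B$ and pairs $\alpha=(m,n)$, $\beta=(p,q)$, set
\[
\Phi_{\alpha\beta}=\big\langle e_n,\Phi(\ee{m}{p})\,e_q\big\rangle .
\]
If $\Phi$ is a $^*$-map, i.e. $\Phi(x^*)=\Phi(x)^*$, then
$\Phi_{\beta\alpha}=\overline{\Phi_{\alpha\beta}}$. For the generator $\Ll$,
substitution gives
\begin{equation}\label{eq-gram}
\Ll_{\alpha\beta}=\overline{G_\alpha}\,\delta_\beta+\delta_\alpha G_\beta
+\langle v_\alpha,v_\beta\rangle .
\end{equation}
In a special representation the last term disappears when we average over the
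diagonal pairs $\alpha=(m,m)$:
\begin{equation}\label{eq-mean}
\sum_m\rho_m\Ll_{(m,m)\beta}=G_\beta+\overline{\tr(\rho G)}\,\delta_\beta .
\end{equation}
A first consequence is Parthasarathy's uniqueness theorem.

\begin{lemma}\label{lem-unique}
Two special representations $H,L_k$ and $\hat H,\hat L_k$ define the same generator
if and only if $\hat H-H\in\mathbb{R}\unit$ and $\hat L_k=\sum_ju_{kj}L_j$ for a
unitary $U=(u_{kj}):\kk\to\hat\kk$.
\end{lemma}

\dimo If the generators agree, (\ref{eq-mean}) gives $\hat G-G=\zeta\unit$ with
$\zeta=-\overline{\tr(\rho(\hat G-G))}=-\bar\zeta$. Hence $\hat H-H$ is a real
scalar and, by (\ref{eq-gram}),
$\langle\hat v_\alpha,\hat v_\beta\rangle=\langle v_\alpha,v_\beta\rangle$. Both
families are total, so $v_\alpha\mapsto\hat v_\alpha$ extends to a unitary $U$.
The equations $\hat v_\alpha=Uv_\alpha$ are the entries of
$\hat L_k=\sum_ju_{kj}L_j$. The converse is Lemma \ref{lem-special}(2) for the
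basis $f_k=(\bar u_{kj})_j$, since a scalar added to $H$ does not affect
(\ref{eq-GKSL}).
\qed

\section{The dual semigroup}\label{sect-dual}

From now on $\T$ is a QMS with generator $\Ll$ and $\rho$ is $\T$-invariant, that
is, $\Ll_*(\rho)=0$.

\begin{definition}
A uniformly continuous semigroup $\tT$ of bounded maps on $\B$ is the \emph{dual}
of $\T$ if $\tr(\rho\tT_t(a)b)=\tr(\rho a\T_t(b))$ for all $a,b\in\B$ and $t\ge0$.
\end{definition}

In terms of the bounded generator $\tL$ of $\tT$, this means
\begin{equation}\label{eq-dual}
\tr(\rho\tL(a)b)=\tr(\rho a\Ll(b)),\qquad\hbox{or equivalently}\qquad
\rho\tL(a)=\Ll_*(\rho a),
\end{equation}
for all $a,b$. One direction is differentiation at $t=0$; for the other, iterate
(\ref{eq-dual}) and sum the exponential series. As $\rho$ is injective, there is
at most one dual. We do not assume in advance that it exists.

\begin{proposition}\label{prop-rule}
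If (\ref{eq-dual}) holds for a $^*$-map $\tL$, then
\begin{equation}\label{eq-rule}
\Ll_{\alpha\beta}=0\quad\hbox{whenever}\quad r_\alpha\ne r_\beta .
\end{equation}
\end{proposition}

\dimo For $a=\ee{q}{n}$ and $b=\ee{m}{p}$, equation (\ref{eq-dual}) reads
$\rho_p\tL_{\beta'\alpha'}=\rho_q\Ll_{\alpha\beta}$, that is,
\[
\Ll_{\alpha\beta}=r_\beta\,\tL_{\beta'\alpha'} .
\]
Exchange $\alpha$ with $\beta$ and take complex conjugates. Since both maps are
$^*$-maps, the result is $\Ll_{\alpha\beta}=r_\alpha\tL_{\beta'\alpha'}$. The two
identities together give (\ref{eq-rule}).
\qed

\section{Privileged representations and the dual generator}\label{sect-priv}

We come to the main step, in which (\ref{eq-rule}) is read as an orthogonality
relation.

\begin{proposition}\label{prop-priv}
If (\ref{eq-rule}) holds, then $\Ll$ has a privileged representation.
\end{proposition}

\dimo Start from a special representation. Diagonal pairs have ratio $1$. So, if
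$r_\beta\ne1$, both $\delta_\beta$ and the left-hand side of (\ref{eq-mean})
vanish, and $G_\beta=0$. By (\ref{eq-eigen}), $G$ commutes with $\rho$, and hence
so does $H=(G^*-G)/(2i)$.

The first two terms on the right of (\ref{eq-gram}) now vanish unless
$r_\alpha=r_\beta=1$. Thus (\ref{eq-rule}) becomes
\[
\langle v_\alpha,v_\beta\rangle=0\quad\hbox{whenever}\quad r_\alpha\ne r_\beta .
\]
Consequently $\kk$ is the orthogonal sum of the subspaces
$\kk_\lambda=\overline{\rm span}\,\{v_\alpha:r_\alpha=\lambda\}$, $\lambda>0$.
Choose an orthonormal basis in each of them, and list all the basis vectors as
$f_j\in\kk_{\lambda_j}$. Lemma \ref{lem-special}(2) gives a special representation
$H,\hat L_j$ in which $(\hat L_j)_\alpha=\langle f_j,v_\alpha\rangle$ vanishes for
$r_\alpha\ne\lambda_j$. By (\ref{eq-eigen}), $\rho\hat L_j=\lambda_j\hat L_j\rho$.
\qed

From a privileged representation the dual can be written down directly.

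\begin{theorem}\label{th-dual}
Let $H,L_k$ be any privileged representation of $\Ll$, with constants $\lambda_k$.
Then the dual of $\T$ exists and is a QMS, and for every $c\in\mathbb{R}$ the
operators
\[
\widetilde H=-H-c\unit,\qquad \widetilde L_k=\lambda_k^{-1/2}L_k^*
\]
give a privileged representation of its generator $\tL$.
\end{theorem}

\dimo We may take $c=0$. The relation $\rho L_k=\lambda_kL_k\rho$ and its adjoint
show that $\rho$ commutes with $L_kL_k^*$ and $L_k^*L_k$, hence with $S$ and $G$.
They also give
\begin{equation}\label{eq-term}
\rho\,\widetilde L_k^*a\widetilde L_k=L_k\,\rho a\,L_k^*\qquad(a\in\B).
\end{equation}
Put $a=\unit$, sum over $k$ and use $\Ll_*(\rho)=0$ to obtain
\[
\sum_k\rho^{1/2}\widetilde L_k^*\widetilde L_k\rho^{1/2}
=\sum_kL_k\rho L_k^*=-G\rho-\rho G^*=\rho^{1/2}S\rho^{1/2}.
\]
Since $\rho^{1/2}$ has dense range, the partial sums of
$\sum_k\widetilde L_k^*\widetilde L_k$ are bounded by $S$ and increase strongly to
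$S$. By Theorem \ref{th-lind}, the operators $-H,\widetilde L_k$ define the
generator of a QMS, namely
\[
\tL(a)=Ga+\sum_k\widetilde L_k^*a\widetilde L_k+aG^*.
\]
From (\ref{eq-term}) and $\rho G=G\rho$ we get $\rho\tL(a)=\Ll_*(\rho a)$, so this
QMS is the dual of $\T$.

The operator $-H$ commutes with $\rho$, and
$\rho\widetilde L_k=\lambda_k^{-1}\widetilde L_k\rho$. It remains to check that the
representation is special. By (\ref{eq-eigen}), the entry
$(\widetilde L_k)_\alpha=\lambda_k^{-1/2}\,\overline{(L_k)_{\alpha'}}$ vanishes
unless $\lambda_k=r_{\alpha'}=r_\alpha^{-1}$. The vectors of the new
representation are therefore
\[
\widetilde v_\alpha=r_\alpha^{1/2}\,\overline{v_{\alpha'}},
\]
where the bar conjugates each coordinate. They are total because the $v_\alpha$
are, and $\sum_m\rho_m\widetilde v_{mm}=0$. Lemma \ref{lem-special}(1) completes
the proof.
\qed

Putting the last three statements together, we obtain the characterisation of
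Markov duals.

\begin{theorem}\label{th-equiv}
For a QMS $\T$ with faithful normal invariant state $\rho$, each of the following
properties implies the other two:
\begin{enumerate}
\item the dual of $\T$ exists and is a QMS;
\item $\Ll$ satisfies (\ref{eq-rule});
\item $\Ll$ has a privileged representation.
\end{enumerate}
\end{theorem}

\dimo The generator of a QMS is a $^*$-map, so $(1)\Rightarrow(2)$ is Proposition
\ref{prop-rule}. Proposition \ref{prop-priv} gives $(2)\Rightarrow(3)$, and Theorem
\ref{th-dual} gives $(3)\Rightarrow(1)$.
\qed

\begin{remark}\rm
The link with the modular group $\sigma_t(x)=\rho^{it}x\rho^{-it}$ is now a
by-product. We have
$(\sigma_{-t}\circ\Ll\circ\sigma_t)_{\alpha\beta}=(r_\alpha/r_\beta)^{it}\Ll_{\alpha\beta}$,
and a weakly* continuous linear map is determined by its values on matrix units.
Hence (\ref{eq-rule}) holds exactly when $\Ll$ commutes with every $\sigma_t$.
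\end{remark}

\section{The quantum detailed balance condition}\label{sect-DB}

Detailed balance is an equality between two generators. We have a special
representation of each, so it only remains to compare them.

\begin{definition}
Let $K\in\B$ be self-adjoint. We say that $\T$ satisfies the \emph{quantum detailed
balance condition} with $K$ if its dual exists and $\Ll-\tL=2i[K,\cdot]$.
\end{definition}

\begin{theorem}\label{th-DB}
The QMS $\T$ satisfies the quantum detailed balance condition with $K$ if and only
if $\Ll$ has a privileged representation $H,L_k$, with constants $\lambda_k$, for
which
\begin{enumerate}
\item $H=K+c\unit$ with $c$ real;
\item $\lambda_k^{-1/2}L_k^*=\sum_ju_{kj}L_j$ for all $k$, where $(u_{kj})$ is a
unitary operator on $\kk$.
\end{enumerate}
In this case (1) and (2) hold in every privileged representation, and $K$, $H$ and
$\sum_kL_k^*L_k$ commute with $\rho$.
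\end{theorem}

\dimo Under detailed balance, $\tL=\Ll-2i[K,\cdot]$ is a $^*$-map, so $\Ll$ has a
privileged representation by Propositions \ref{prop-rule} and \ref{prop-priv}. For
both implications we may thus suppose that one exists. Let $H,L_k$ be any of them.

The map $\Ll-2i[K,\cdot]$ has the special representation $H-2K,\,L_k$. By Theorem
\ref{th-dual}, $\tL$ exists and has the special representation
$-H,\,\lambda_k^{-1/2}L_k^*$. By Lemma \ref{lem-unique}, the two maps coincide if
and only if conditions (1) and (2) hold. Finally, $H$ and $\sum_kL_k^*L_k$ commute
with $\rho$ in any privileged representation, and $K$ does by condition (1).
\qed

\section{Other scalar products}\label{sect-s}

We close by applying the same computation to the $s$-dual, $s\in[0,1]$. This is the
semigroup generated by a bounded map $\Ll^{(s)}$ such that, for all $a,b\in\B$,
\begin{equation}\label{eq-sdual}
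\tr\big(\rho^{1-s}\Ll^{(s)}(a)\rho^sb\big)=\tr\big(\rho^{1-s}a\rho^s\Ll(b)\big).
\end{equation}
Again there is at most one such map. On the matrix units used in Proposition
\ref{prop-rule}, equation (\ref{eq-sdual}) reads
\begin{equation}\label{eq-sentries}
\Ll_{\alpha\beta}=r_\alpha^{\,s}\,r_\beta^{\,1-s}\,\Ll^{(s)}_{\beta'\alpha'} .
\end{equation}

\begin{proposition}
Let $s\ne1/2$. Then $\T$ has an $s$-dual which is a QMS if and only if it has a
dual which is a QMS, and in that case the two coincide.
\end{proposition}

\dimo If $\Ll^{(s)}$ is a $^*$-map, then (\ref{eq-sentries}) also holds with the
factor $r_\beta^{\,s}r_\alpha^{\,1-s}$, as in Proposition \ref{prop-rule}. The two
factors differ when $r_\alpha\ne r_\beta$. Hence (\ref{eq-rule}) holds and Theorem
\ref{th-equiv} applies.

Conversely, take a privileged representation. By (\ref{eq-eigen}) we have
$\rho^tL_k=\lambda_k^tL_k\rho^t$ for $t\ge0$, and so
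$\rho^{1-s}\widetilde L_k^*a\widetilde L_k\rho^s=L_k\rho^{1-s}a\rho^sL_k^*$. As $G$
commutes with $\rho$, this gives
$\rho^{1-s}\tL(a)\rho^s=\Ll_*(\rho^{1-s}a\rho^s)$, i.e. $\Ll^{(s)}=\tL$.
\qed

For $s=1/2$ the two factors agree and no orthogonality is forced. The comparison of
Gram matrices still applies, and it yields Theorem 40 of Ref.~\cite{FU}. This case
is studied further in Ref.~\cite{FU2}.

\begin{theorem}
Let $H,L_k$ be a special representation of $\Ll$ and let $K\in\B$ be self-adjoint.
Then $\Ll-2i[K,\cdot]$ generates the $1/2$-dual of $\T$ if and only if
\begin{enumerate}
\item $G\rho^{1/2}=\rho^{1/2}G^*-(2iK+ic\unit)\rho^{1/2}$ with $c$ real;
\item $\rho^{1/2}L_k^*=\sum_ju_{kj}L_j\rho^{1/2}$ for all $k$, where $(u_{kj})$ is
a unitary operator on $\kk$.
\end{enumerate}
\end{theorem}

\dimo The entries of $\Ll-2i[K,\cdot]$ are given by (\ref{eq-gram}) with
$F=G+2iK$ in place of $G$. When this map is substituted for $\Ll^{(1/2)}$, both
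sides of (\ref{eq-sdual}) are separately weakly* continuous in $a$ and $b$. So
(\ref{eq-sdual}) is equivalent to (\ref{eq-sentries}), which takes the form
\begin{equation}\label{eq-symm}
\Ll_{\alpha\beta}=\overline{g_\alpha}\,\delta_\beta+\delta_\alpha g_\beta
+\langle w_\alpha,w_\beta\rangle,\qquad
g_\alpha=r_\alpha^{1/2}\,\overline{F_{\alpha'}},\quad
w_\alpha=r_\alpha^{1/2}\,\overline{v_{\alpha'}} .
\end{equation}
The $w_\alpha$ are total, $g_{mm}$ and $w_{mm}$ are bounded in $m$, and
$\sum_m\rho_mw_{mm}=0$.

Suppose that (\ref{eq-symm}) holds. Averaging it over $\alpha=(m,m)$ and comparing
with (\ref{eq-mean}), we find $g_\beta-G_\beta=\zeta\delta_\beta$ with
$\zeta=-\sum_m\rho_m\overline{(g_{mm}-G_{mm})}=-\bar\zeta$. Then (\ref{eq-gram})
gives $\langle w_\alpha,w_\beta\rangle=\langle v_\alpha,v_\beta\rangle$. Thus
\[
g_\alpha=G_\alpha+ic\,\delta_\alpha,\qquad w_\alpha=Uv_\alpha
\]
for a real $c$ and a unitary $U=(u_{kj})$. Conversely, these two relations turn
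(\ref{eq-gram}) into (\ref{eq-symm}). Multiply them by $\rho_n^{1/2}$, where
$\alpha=(m,n)$. The first becomes $\rho^{1/2}F^*=(G+ic\unit)\rho^{1/2}$, whose
adjoint is condition (1), and the second becomes condition (2).
\qed

\begin{thebibliography}{99}

\bibitem{alicki}
R.~Alicki, On the detailed balance condition for non-Hamiltonian systems.
{\it Rep. Math. Phys.} {\bf 10}, 249--258 (1976).

\bibitem{AC}
\'E.~Amorim and E.~A.~Carlen, Complete positivity and self-adjointness.
{\it Linear Algebra Appl.} {\bf 611}, 389--439 (2021); arXiv:2009.05850.

\bibitem{CM}
E.~A.~Carlen and J.~Maas, Gradient flow and entropy inequalities for quantum Markov
semigroups with detailed balance. {\it J. Funct. Anal.} {\bf 273}, 1810--1869
(2017); arXiv:1609.01254.

\bibitem{choi}
M.-D.~Choi, Completely positive linear maps on complex matrices.
{\it Linear Algebra Appl.} {\bf 10}, 285--290 (1975).

\bibitem{vE}
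F.~vom Ende, From the Choi formalism in infinite dimensions to unique
decompositions of generators of completely positive dynamical semigroups.
arXiv:2401.14344 (2024).

\bibitem{FU}
F.~Fagnola and V.~Umanit\`a, Generators of detailed balance quantum Markov
semigroups. {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 10},
335--363 (2007); arXiv:0707.2147.

\bibitem{FU2}
F.~Fagnola and V.~Umanit\`a, Generators of KMS symmetric Markov semigroups on $\B$:
symmetry and quantum detailed balance. {\it Comm. Math. Phys.} {\bf 298}, 523--547
(2010); arXiv:0908.0967.

\bibitem{GKS}
V.~Gorini, A.~Kossakowski and E.~C.~G.~Sudarshan, Completely positive dynamical
semigroups of $N$-level systems. {\it J. Math. Phys.} {\bf 17}, 821--825 (1976).

\bibitem{holevo}
A.~S.~Holevo, A note on covariant dynamical semigroups.
{\it Rep. Math. Phys.} {\bf 32}, 211--216 (1993).

\bibitem{kfgv}
A.~Kossakowski, A.~Frigerio, V.~Gorini and M.~Verri, Quantum detailed balance and
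KMS condition. {\it Comm. Math. Phys.} {\bf 57}, 97--110 (1977).

\bibitem{lind}
G.~Lindblad, On the generators of quantum dynamical semigroups.
{\it Comm. Math. Phys.} {\bf 48}, 119--130 (1976).

\bibitem{MS}
W.~A.~Majewski and R.~F.~Streater, Detailed balance and quantum dynamical maps.
{\it J. Phys. A: Math. Gen.} {\bf 31}, 7981--7995 (1998).

\bibitem{part}
K.~R.~Parthasarathy, {\it An Introduction to Quantum Stochastic Calculus},
Monographs in Mathematics 85, Birkh\"auser, Basel 1992.

\bibitem{wirth}
M.~Wirth, Christensen--Evans theorem and extensions of GNS-symmetric quantum Markov
semigroups. arXiv:2203.00341 (2022).

\end{thebibliography}
\end{document}
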